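# THE LIFETIME OF THE SMOOTH PHASE IN MATRIX MODELS OF NETWORKS

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sparse random graph whose action rewards small subgraphs eventually collapses. We determine how long this takes under heat-bath dynamics, for every finite family of connected motifs with positive couplings. The answer is governed by the leaves of the motifs. Without leaves, the logarithm of the lifetime is of order $(\ln N)^{\rho/(\rho-1)}$, where $\rho$ is a fractional independence number. One leaf at the end of a tail of length $k$ lowers it to $\ln N$ times a power of the $(k+1)$-fold iterated logarithm of $N$. Two leaves make the lifetime at most polynomial, with an explicit exponent. In the first two cases we also solve the metastable phase exactly. As a consequence, the universality expected for polynomial actions of the adjacency matrix fails.

## I. INTRODUCTION

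The most direct way to make a static ensemble of networks transitive is to reward triangles. Strauss [1] found that such an ensemble condenses into a clique. Burda, Jurkiewicz and Krzywicki [2] argued that it is useful nevertheless. They regarded it as a model for the adjacency matrix $M$, with action $(G/6)\mathrm{Tr}M^3$, and summed its leading diagrams. This gave a smooth phase with Poisson degrees of mean $\alpha$ and, on average, $(\alpha^3/6)e^G$ triangles. Their simulations indicated that this phase is protected by a barrier growing with the number of nodes $N$. They did not calculate the barrier, and they expected higher powers of $M$ to leave the picture qualitatively intact.

Much has since been learned about the statics. The expansion was extended to other degree distributions [3]. Equilibrium ensembles with triangle and two-star interactions were analyzed in refs. [4–6]. The probability of having many triangles at bounded mean degree was found in refs. [7,8], and general interactions at diverging mean degree were treated in ref. [9]. Slow mixing and metastability have been proved for dense ensembles [10,11], and nucleation has been simulated in small dense graphs [12]. These works do not say how the lifetime of a sparse phase depends on the interaction. That is the question answered here.

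Write $v(F)$ and $e(F)$ for the numbers of nodes and links of a graph $F$, and $x(F)=e(F)-v(F)$ for its *excess*. Fix finitely many connected graphs $H$ with at least two links, called *motifs*, and couplings $g_H>0$. Let $n_H(X)$ be the number of subgraphs of $X$, not necessarily induced, that are isomorphic to $H$. With $p=\alpha/N$ and $z=p/(1-p)$, the ensemble is

$$
\mu(X)\propto z^{e(X)}e^{S(X)},\qquad S(X)=\sum_H g_H\,n_H(X). \tag{1}
$$

For $S=0$ it is the Erdős–Rényi (ER) ensemble.

Each pair of nodes $f$ has a Poisson clock of rate one, and each ring carries an independent uniform mark in $[0,1]$. After a ring, $f$ is occupied if and only if the mark is at most $\pi(\Delta_f)$, where

$$
\pi(\Delta)=\frac{ze^{\Delta}}{1+ze^{\Delta}},\qquad \Delta_f(X)=S(X+f)-S(X-f). \tag{2}
$$

We call $\Delta_f$ the *field* on $f$. The process $X_t$ starts from an ER graph, and its *lifetime* $\tau$ is the first time at which it is the complete graph. All statements about $\tau$ hold with high probability, that is, with probability tending to one as $N\to\infty$. We shall prove the following classification.

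**(A) No motif has a leaf** (a node of degree one). Let $\rho(H)$ be the maximum of $\sum_a w_a$ over node weights $w_a\in[0,1]$ satisfying $w_a+w_{a'}\le1$ on every link. Put $\rho=\max_H\rho(H)\ge3/2$. Then

$$
\ln\tau\asymp(\ln N)^{\rho/(\rho-1)}. \tag{3}
$$

Suppose also that $w\equiv1/2$ is the only maximizer for each motif with $\rho(H)=\rho$. This holds for cliques, odd cycles and all other regular non-bipartite motifs. Then $\ln\tau=(1+o(1))B(\beta)$, where

$$
B(\beta)=\frac{\rho-1}{\rho}\,\frac{(\ln N)^{\rho/(\rho-1)}}{(\rho\beta)^{1/(\rho-1)}},\qquad
\beta=2^{\rho}\sum_{\rho(H)=\rho}\frac{g_H}{|\mathrm{Aut}\,H|}. \tag{4}
$$

**(B) Some motif has one leaf, and none has more.** A motif with one leaf consists of a leafless *head* and a path, the *tail*, attached at a node of the head called the *root*. Let $k$ be the greatest tail length. Given a graph and a node $u$, count the copies rooted at $u$ of the head of each motif $H$ with tail length $k$, with weight $g_H$. Let $h(m)$ be the largest total attainable in a connected graph with at most $m$ independent cycles. Writing $\ln_j$ for the $j$-fold iterated logarithm, put

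$$
m_N=\min\{m:\ h(m)\ge\ln_{k+1}N\}.
$$

Then

$$
m_N-O(\ln m_N)\le\frac{\ln\tau}{\ln N}\le m_N+O(1). \tag{5}
$$

Here $m_N\asymp(\ln_{k+1}N)^{1/\sigma}$, where $\sigma$ is the largest value of $\rho(\cdot)$ on one of these heads with its root deleted.

**(C) Some motif has at least two leaves.** Let $x_0$ be the least excess of such a motif, and $\kappa=\max(0,x_0-1)$. Then

$$
\tau=N^{\kappa+o(1)},\qquad\text{and}\qquad \tau\asymp\ln N\ \text{ if }x_0\le0. \tag{6}
$$

Notice that $\ln N$ is merely the time needed to update every pair once.

For the matrix models $S=\sum_{n\ge3}g_n\mathrm{Tr}M^n$, with finitely many nonzero couplings $g_n\ge0$, exactly three behaviors result:

| Nonzero couplings | Lifetime |
|---|---|
| $g_3=G/6$ only | $\ln\tau\sim 2(\ln N)^3/(3G^2)$ |
| $g_5$, and possibly $g_3$ | $\ln\tau\sim \ln N\,\ln\ln N/(10g_5)$ |
| some $g_n$ with $n=4$ or $n\ge6$ | $\tau\asymp\ln N$ |

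The paper is organized as follows. In Sect. II we introduce diagrams, bound their total weight, solve the smooth phase and derive the lower bounds on $\tau$. In Sect. III we construct the decay processes, which give the upper bounds. In Sect. IV we derive the table and discuss what remains open.

Throughout, $b$ bounds the numbers of nodes and links of every motif, and $g_*$ is the smallest coupling. The letters $c,C$ denote positive constants independent of $N$, which may change from line to line.

## II. EXPANSION AROUND THE SMOOTH PHASE

### A. An example

We begin with a heuristic calculation, which is not used in the proofs. Let the motif be a triangle with one pendant link, with coupling $g$. A node lying in $m$ triangles occurs with probability roughly $N^{1-m}$. Each further link at that node earns a factor $e^{gm}$. Averaging over a Poisson number of such links gives $\exp[\alpha(e^{gm}-1)]$. The free energy of the droplet is thus about

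$$
(m-1)\ln N-\alpha e^{gm},
$$

and it peaks near $m=g^{-1}\ln\ln N$.

A tail of length $k$ repeats the Poisson average $k$ times, moving the peak to $g^{-1}\ln_{k+1}N$. With two pendant links at the same node one meets instead $\sum_d(\alpha^d/d!)\,e^{gmd(d-1)/2}$, which diverges already for $m=1$.

Both effects have known static counterparts. Iterated logarithms govern the largest $k$-neighborhood in a sparse ER graph [13]. Cycles with several pendant links have anomalously heavy upper tails [14].

### B. Structure of the diagrams

Until the end of Sect. IID we assume that every motif has at most one leaf, and hence contains a cycle.

We use two results of Alon [15], in the formulation of ref. [16]:

- A graph with at most $i$ links contains $O(i^{\rho(H)})$ copies of $H$. If $H$ has isolated nodes, this holds provided the host also has $O(i)$ nodes.
- If $\rho(H)=v(H)/2$, the number of copies is at most $(1+o(1))(2i)^{\rho(H)}/|\mathrm{Aut}\,H|$.

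The first bound is attained by a *blow-up*, in which each node $a$ is replaced by $\lceil t^{w_a}\rceil$ twins, with $w$ optimal. The blow-up has at most $4bt$ links. It contains at least $t^{\rho(H)}$ copies of $H$, and at least $t^{\rho(H)-1}$ through each link.

These facts determine the order of $h$. Heads are leafless, so when heads with a common root are added one at a time, each one that brings a new link also brings a new independent cycle. An optimal graph for $h(m)$ can therefore be taken to be a union of rooted heads with at most $bm$ links. Alon's bound, and a blow-up with weight zero on the root, give $h(m)\asymp m^\sigma$ with $\sigma\ge1$. Attaching one more head at the root shows that

$$
h(m+b)\ge h(m)+g_*. \tag{7}
$$

A *diagram* is a union of copies of motifs on our $N$ nodes. It has no isolated nodes and may be empty or disconnected. The union $U(X)$ of all copies in $X$ is a diagram, and $S(X)=S(U(X))$. Diagrams have three useful properties.

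*(i) Adding one copy raises the excess by an amount between $0$ and $b$.* A disjoint copy has nonnegative excess. A copy that meets the diagram is connected, so it brings at least as many new links as new nodes.

*(ii) The excess controls the size of the core.* The core is what remains after leaves have been deleted repeatedly. For a diagram of excess $x$, it consists of isolated cycles of length at most $b$ and a part $K$ whose components have positive excess. We have $x(K)=x$ and

$$
v(K)\le e(K)\le(6b+3)x. \tag{8}
$$

Indeed, suppressing the nodes of degree two in $K$ gives a multigraph of minimum degree three, which has at most $3x$ links. Each of these represents a path of length at most $2b+1$. Otherwise the ball of radius $b$ around the middle of the path would be a tree, although it contains a copy of a motif.

*(iii) The action is linear in the trees attached to the core.* Consider a copy not contained in the core. In each attached tree that it enters, its deepest nodes are leaves of the copy. Since it has only one leaf, its part outside the core is a single path from that leaf to a core node $u$. This path belongs to the tail. The trees therefore have depth at most $k$, and

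$$
S(U)=S(\text{core})+\sum_{u}\sum_{j=1}^k\phi_j(u)\,D_j(u). \tag{9}
$$

Here $D_j(u)$ is the number of nodes at depth $j$ in the tree at $u$, and $\phi_j(u)$ is the weighted number of ways to complete such a path inside the core. In case (A) there are no trees.

On isolated cycles the coefficients $\phi_j$ are bounded. For $u\in K$,

$$
\phi_j(u)\le Cx^b\quad(j<k),\qquad \phi_k(u)\le h(x+1). \tag{10}
$$

The first bound follows from (8). For the second, a path of length $k$ is the whole tail, so its completion is a head rooted at $u$. Moreover, a component of $K$ has at most $x+1$ independent cycles.

### C. Counting diagrams

Define

$$
W(x)=\sum_{U:\,x(U)=x}p^{e(U)}e^{S(U)}\ \ge\ \big\langle e^{S}\,\mathbf 1[x(U(X))=x]\big\rangle_{ER}. \tag{11}
$$

We first sum over the trees, dropping the requirement that their nodes be distinct. If the subtrees below a node of depth $j$ have total weight at most $\Psi_j$, those below a node of depth $j-1$ have weight at most $(1+pe^{\phi_j}\Psi_j)^N$. Each core node therefore contributes at most $\Psi_0$, where

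$$
\Psi_k=1,\qquad \ln\Psi_{j-1}=\alpha e^{\phi_j}\Psi_j. \tag{12}
$$

In case (A) we put $\Psi_0=1$.

Isolated cycles with their trees have bounded total weight. The sum over all sets of such components is at most the exponential of that weight, so $W(0)\le C$.

There are at most $N^vv^{2(v+x)}$ choices of $K$ with $v$ nodes, and each carries a factor $p^{v+x}$. Let $s(x)$ be the largest value of $S(K)$ at excess $x$. By (8), for $x\ge1$,

$$
\ln W(x)\le-x\ln N+s(x)+Cx\ln(2x)+Cx\ln\Psi_0, \tag{13}
$$

with $\Psi_0$ evaluated using the bounds (10). In particular, $W(x)=O(N^{-x})$ for fixed $x$.

We now find a cutoff $x_*$ such that

$$
\sum_{x=1}^{x_*+b}W(x)\to0,\qquad\text{while}\qquad R=\sum_{x=x_*+1}^{x_*+b}W(x) \tag{14}
$$

is very small.

*Case (A).* Suppose $s(x)\le\beta_1x^\rho+Cx$ for all $x\ge1$. By (8) and Alon's bound, some $\beta_1$ has this property. Take $x_*=\lfloor(\ln N/\rho\beta_1)^{1/(\rho-1)}\rfloor$. For $x\le x_*+b$ we have $\beta_1x^\rho\le(1/\rho+o(1))x\ln N$. Thus (13) gives (14), with

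$$
\ln R\le-(1+o(1))B(\beta_1). \tag{15}
$$

Under the uniqueness assumption preceding (4), any $\beta_1>\beta$ will do. To see this, call a node of $K$ light if its degree is at most $\ln x$. Take a motif with $\rho(H)=\rho$ and a node $a$ of $H$. Let $H'$ be $H$ with $a$ and its neighbors deleted. The number of embeddings that send $a$ to a light node is at most

$$
Cx(\ln x)^b\,x^{\rho(H')}.
$$

Giving weight one to $a$, zero to its neighbors and optimal weights to $H'$ is admissible. By uniqueness, $1+\rho(H')<\rho$. These embeddings therefore number $o(x^\rho)$, as do the copies of motifs with $\rho(H)<\rho$.

Only $O(x/\ln x)$ nodes are not light. Since $K$ has minimum degree at least two, each of its subgraphs has excess at most $x$. These nodes consequently span at most $x+o(x)$ links. Alon's second bound now gives $s(x)\le(\beta+o(1))x^\rho$, as required.

*Case (B).* Put $\lambda=\ln_{k+1}N$, so that $m_N\to\infty$ and $m_N=O(\lambda)$. By (7) we may choose $x_*=m_N-O(\ln m_N)$ with

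$$
h(x_*+b+1)\le\lambda-2\ln m_N .
$$

For $x\le x_*+b$ we claim that

$$
\ln\Psi_{j-1}\le\alpha\,m_N^{-2}\ln_jN,\qquad j=k,\dots,1. \tag{16}
$$

For $j=k$ this follows from (10) and (12). For $j<k$, the preceding step gives $\ln\Psi_j=o(\ln_{j+1}N)$, and also $\phi_j\le C\lambda^b=o(\ln_{j+1}N)$. Hence $\ln\Psi_{j-1}\le(\ln_jN)^{o(1)}$, which implies (16).

By (16) with $j=1$, and because $s(x)\le Cx^b$, the last three terms of (13) are all $o(\ln N)$. Thus (14) holds, with

$$
R\le N^{-x_*-1+o(1)}. \tag{17}
$$

### D. Sum of the leading diagrams

Define the *smooth ensemble* $\mu_0$ by conditioning $\mu$ on $x(U(X))=0$. Its partition function, relative to the ER ensemble, is

$$
Z_{\rm sm}=\big\langle e^S\,\mathbf 1[x(U(X))=0]\big\rangle_{ER}.
$$

By (i), a diagram of positive excess contains one with excess between $1$ and $b$. The condition therefore has ER probability $1-O(1/N)$. Moreover, $e^S\mathbf 1[x(U(X))=0]$ has bounded second moment, by the bound on $W(0)$ for the action $2S$. We may thus pass to the limiting distribution inside the average.

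That distribution is classical [17]. The numbers of cycles of lengths $l=3,\dots,b$ tend to independent Poisson variables with means $\alpha^l/2l$. Jointly with these numbers, the neighborhoods of the cycles, to any fixed depth, tend to independent Poisson($\alpha$) branching trees attached to their nodes.

Let $g_{l,j}$ be the coupling of the $l$-cycle with a tail of length $j\ge0$, taken to be zero if this graph is not a motif. Put $k=0$ in case (A). Averaging (9) one generation at a time gives

$$
\psi_{l,k}=1,\qquad \psi_{l,j-1}=\exp\big[\alpha(e^{g_{l,j}}\psi_{l,j}-1)\big].
$$

Averaging next over the numbers of cycles gives

$$
\lim_{N\to\infty}\ln Z_{\rm sm}=\sum_{l=3}^{b}\frac{\alpha^l}{2l}\Big(e^{g_{l,0}}\psi_{l,0}^{\,l}-1\Big). \tag{18}
$$

The same average shows that, under $\mu_0$, the cycle counts tend to independent Poisson variables with means $(\alpha^l/2l)e^{g_{l,0}}\psi_{l,0}^{\,l}$. For the triangle action, (18) reduces to the formula of ref. [2].

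Finally, the Cauchy–Schwarz inequality gives $\mu_0(\mathcal A)\le C\,P_{ER}(\mathcal A)^{1/2}$ for every event $\mathcal A$. Every property that holds with high probability in the ER graph therefore persists. In particular, the degree distribution remains Poisson with mean $\alpha$.

### E. The barrier

Consider first cases (A) and (B). Let $\Omega=\{X:x(U(X))\le x_*\}$ and $\mu_\Omega=\mu(\,\cdot\,|\Omega)$. By (14), the average $\langle e^S\mathbf 1_\Omega\rangle_{ER}$ lies between $1-o(1)$ and $C$, and $\mu_\Omega$ is within $o(1)$ of $\mu_0$ in total variation. Since $S\ge0$, the ER measure restricted to $\Omega$ is at most $C\mu_\Omega$.

The dynamics with exits from $\Omega$ suppressed has stationary law $\mu_\Omega$. By (i), an exit must add a link $f$. Add the copies in $X+f$ to $U(X)$ one at a time, stopping when the excess first exceeds $x_*$. The resulting diagram $U'$ satisfies

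$$
x_*<x(U')\le x_*+b,\qquad U'-f\subseteq X,\qquad S(X)\le S(U').
$$

Summing over $f$ and $U'$, the stationary rate of suppressed exits is at most $CN^2p^{-1}R$. Consequently, starting from either the ER ensemble or $\mu_0$,

$$
P(\text{exit from }\Omega\text{ by time }t)\le CtN^3R+o(1). \tag{19}
$$

Together with (15) and (17), this proves the lower bounds in (3)–(5). It also shows that a system prepared in $\mu_0$ keeps that law, up to $o(1)$ in total variation, for all $t=o(1/N^3R)$.

In case (C), and indeed always, $\tau\ge\ln N$, because some initially vacant pair has not been updated by then. Suppose now that $\kappa\ge1$. Let $S_0$ be the part of the action due to motifs with at most one leaf. Let $\mathcal B$ be the set of graphs containing a copy of some other motif with one link deleted and all nodes retained. Until $\mathcal B$ is reached, the dynamics for $S$ and $S_0$ coincide. A first-moment bound gives $P_{ER}(\mathcal B)=O(N^{-\kappa})$.

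Apply the preceding construction to $S_0$ with the fixed cutoff $x_*=\kappa+3$. By (19), with high probability there is no exit before time $N^\kappa$. The bound $W(x)=O(N^{-x})$, applied to the action $\theta S_0$, and Hölder's inequality give

$$
\mu_\Omega(\mathcal B)\le C_\theta N^{-\kappa(1-1/\theta)}\qquad\text{for every }\theta>1 .
$$

Once in $\mathcal B$, the process stays there for a unit of time with probability at least $e^{-b}$. The stationary process therefore visits $\mathcal B$ by time $t$ with probability at most $e^b(t+1)\mu_\Omega(\mathcal B)$. Since $\theta$ is arbitrary, $\tau\ge N^{\kappa-o(1)}$.

## III. DECAY OF THE SMOOTH PHASE

### A. Stable subgraphs

The fields are nonnegative and increase with $X$. As in ref. [10], processes driven by the same clocks and marks therefore remain ordered by inclusion. Holding some pairs vacant can only make the process smaller. We shall also use $\pi(\Delta)\ge\frac12\min(1,pe^\Delta)$.

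Call a nonempty graph $F$ *stable* if $\Delta_f(F)\ge7b\ln N$ for each of its links. It suffices that each link lie in at least

$$
r=\lceil 7b\ln N/g_*\rceil
$$

copies of motifs within $F$.

Let $\mu_F$ be the ensemble (1) restricted to the subgraphs of a stable $F$. Deleting $i$ links from $F$ lowers $S$ by at least $7i\ln N$, since a copy has at most $b$ links. Hence

$$
1-\mu_F(F)\le(1+z^{-1}N^{-7})^{N^2}-1=O(N^{-4}). \tag{20}
$$

A process that initially contains $F$ dominates the stationary process restricted to $F$. It thus contains $F$ at any given later time with probability $1-O(N^{-4})$.

This gives a useful criterion. *Suppose that the process started from the empty graph contains a stable subgraph at time $t_0$ with probability at least $q$. Then*

$$
\tau\le t_0\lceil N^3/q\rceil . \tag{21}
$$

To prove it, fix a pair $f$. By symmetry and monotonicity, each period of length $t_0$ ends with $f$ in a stable subgraph with conditional probability at least $q/N^2$. The probability that this never happens in $\lceil N^3/q\rceil$ periods is at most $e^{-N}$. Once it has happened, $f$ is present at the final time with probability $1-O(N^{-4})$. A union bound over $f$ gives (21).

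We need one more observation. Call a time interval *regular* if no mark in it exceeds $\pi(7b\ln N)$. A given interval of length $N^{b+2}$ is regular with probability $1-O(N^{5-6b})$. During a regular interval, every update in a field of at least $7b\ln N$ leaves the pair occupied.

### B. Motifs without leaves

Take a motif with $\rho(H)=\rho$. Its blow-up with $t=r^{1/(\rho-1)}$ is stable. A given copy of this blow-up is present at time one with probability at least $(p/2)^{4bt}$. Thus (21) gives the upper bound in (3).

To obtain the constant in (4), we use a submodularity argument familiar from Ising metastability [18], followed by a path bound in the manner of ref. [19]. Put $\Lambda=\ln(1/z)$ and $E(F)=\Lambda e(F)-S(F)$. Positivity of the couplings implies

$$
E(F\cup F')+E(F\cap F')\le E(F)+E(F'). \tag{22}
$$

Let $F_i$ consist of the first $i$ pairs in the order $12,13,23,14,24,34,\dots$. It lies between two consecutive cliques, so $S(F_i)=(\beta+o(1))i^\rho$. Fix a small $\epsilon>0$, and set

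$$
B=B(\beta),\qquad I=\big\lceil(1+\epsilon)(\Lambda/\beta)^{1/(\rho-1)}\big\rceil .
$$

Then $E(F_i)\le(1+o(1))B$ for $i\le I$, and $E(F_I)<0$.

Let $J$ minimize $E$ among the subgraphs of $F_I$. It is nonempty, and Alon's bounds give

$$
E(J)\ge\min_{i\le I}(\Lambda i-\beta i^\rho)-o(B)\ge-C\epsilon B .
$$

By (22) and minimality, $E(F_i\cap J)\le E(F_i)$. For the same reasons, every graph $X$ satisfies

$$
E\big(X\cup(F_i\cap J)\big)\le E(X)+E(F_i)-E(J),\qquad E(X\cup J)\le E(X).
$$

Thus any copy of $J$ can be added to any $X$ link by link. Along the way the energy rises by at most $B'=(1+C\epsilon)B$, and at the end it has not risen.

Choose a clique $Q\supseteq F_I$ on $\lceil C_1\sqrt I\rceil$ nodes. The field on each of its links is at least $c\,v(Q)^{2\rho-2}$, so $Q$ is stable if $C_1$ is large. It has $n=O(I)=o(B)$ links. Covering $Q$ by copies of $J$, we join every $X\subseteq Q$ to $Q$ by a path of at most $n$ steps on which $E\le E(X)+B'$.

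In the dynamics restricted to $Q$, each step of this path has equilibrium flux at least $\frac12\mu_Q(X)e^{-B'}$. Let $\mathcal E$ be the Dirichlet form. For any function $\varphi$, the Cauchy–Schwarz inequality along the paths gives

$$
\mathrm{Var}\,\varphi\le\sum_X\mu_Q(X)\big(\varphi(X)-\varphi(Q)\big)^2\le2^{n+1}n\,e^{B'}\mathcal E(\varphi).
$$

The relaxation time $t_{\rm rel}$ is therefore at most $e^{B'+o(B)}$. The distance from equilibrium at time $t$ is at most $e^{-t/t_{\rm rel}}/\min\mu_Q$, and $\ln(1/\min\mu_Q)$ is bounded by a power of $\ln N$. By (20), the clique $Q$ is present with probability at least $1/2$ at some time $t_0=e^{B'+o(B)}$. Applying (21) and letting $\epsilon\to0$ completes the proof of (A).

### C. Subgraphs supplied by the background

When there are leaves, the droplet is assembled from pieces that the background graph supplies by chance.

For an integer $j\ge0$, say that a pair is *$j$-set at level $\Delta$* if its clock rings exactly once in $[j,j+1]$, with mark at most $\pi(\Delta)$, and does not ring in $[j+1,j+4]$. This has probability $e^{-4}\pi(\Delta)$, independently for different pairs. If the field on such a pair is at least $\Delta$ during $[j,j+1]$, the pair is occupied throughout $[j+1,j+4]$.

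The pairs that are $j$-set at level zero form an ER graph $Y_j$ with link probability $p_0=e^{-4}p$. Always $Y_j\subseteq X_t$ for $t\in[j+1,j+4]$.

Let $F$ be connected, with $v\le\sqrt N$ nodes and $m$ independent cycles. Choose a rooted spanning tree, in which node $a$ has $d_a$ children. *In any given set of at least $N/4$ nodes, the number of disjoint copies of $F$ in $Y_j$ dominates a binomial variable with $\lfloor N/8v\rfloor$ trials and success probability*

$$
P_F=(p_0/2)^m\prod_{a:\,d_a>0}(c/d_a)^{d_a}. \tag{23}
$$

Indeed, $Y_j$ dominates the union of two independent ER graphs with link probability $p_0/2$. In each trial, grow the tree from an unused node in the first graph, choosing children among unused nodes. Then test the $m$ remaining links in the second graph. At least $N/8$ nodes are always unused, and no pair is examined twice in the same graph. The probability of finding $d$ children is at least

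$$
\binom{\lceil N/8\rceil}{d}(p_0/2)^d(1-p_0/2)^N\ge(c/d)^d,
$$

which proves (23).

### D. Motifs with one leaf

Split the nodes into two nearly equal sets $V_1$ and $V_2$. Put $\lambda=\ln_{k+1}N$ as before, and let $A$ be a large constant.

*The heads.* By (7) there is a union $F$ of rooted heads, of motifs with tail length $k$, whose total weight is at least $\lambda+A$. It has at most $m_N+O(1)$ independent cycles and $O(m_N)$ nodes. By (23), $Y_0$ contains a copy of $F$ in $V_1$ with probability at least $N^{-m_N-O(1)}$.

Condition on this event and call the root $u$. The conditioning concerns only pairs inside $V_1$, up to time 4. In particular, the interval $[4,N^{b+2}]$ is still regular with high probability.

*The supply of tails.* Let $\mathcal T$ be the tree of depth $k-1$ in which every node of depth $i-1$ has $d_i=\lceil\ln_{i+1}N\rceil$ children. It has $D=d_1\cdots d_{k-1}$ deepest nodes. For $k=1$ it is a single node, with $D=P_{\mathcal T}=1$. For $k\ge2$,

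$$
-\ln P_{\mathcal T}=\sum_{i=1}^{k-1}d_1\cdots d_i\ln(d_i/c)\le D(\lambda+C). \tag{24}
$$

Here the last term is at most $D(\lambda+C)$, and each earlier term is $O(D)$ because $\ln(d_i/c)\le Cd_{i+1}$.

For each $j$, take the disjoint copies of $\mathcal T$ that Sect. IIIC provides in $Y_j$ on $V_2$. Call a copy with root $u'$ *selected* if the pair $uu'$ is $(j+1)$-set at level $(\lambda+A)D$. This level is $o(\ln N)$. The number of selected copies therefore dominates a binomial variable whose mean is at least

$$
c\,\frac ND\,P_{\mathcal T}\;p\,e^{(\lambda+A)D}\ \ge\
\begin{cases}c\,e^A\ln N,&k=1,\\[2pt] c\,D^{-1}e^{(A-C)D},&k\ge2.\end{cases}
$$

For $k\ge2$ we have $D\ge\ln\ln N$. In both cases the mean exceeds any prescribed multiple of $\ln N$ once $A$ is large. By Chernoff's bound, with high probability there are at least $r$ selected copies for every $j\le N^{b+1}$.

*Heads and tails sustain each other.* Suppose $F$ is present throughout $[j+1,j+2]$. For each selected copy, the field on $uu'$ is then at least $(\lambda+A)D$, since every head combines with each of $D$ tails. Consequently, throughout $[j+2,j+4]$, at least $r$ paths of length $k$ lead from $u$ into $V_2$.

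During that period, every link of a rooted head present in $V_1$ has field at least $g_*r$. By regularity, no such link is removed after time 4. Since $F$ is present on $[1,4]$, induction on $j$ shows that $F$ and at least $r$ tails are present throughout $[2,N^{b+1}+4]$, although the individual tails keep changing.

*Growth.* Fix $r$ distinct copies in $V_1$, rooted at $u$, of the head of a motif with tail length $k$. Each lies in $Y_j$ with probability at least $p_0^b$, independently for $j=4,8,12,\dots$. With high probability each appears for some $j\le N^{b+1}$, and it then persists by the preceding argument.

At time $t_0=N^{b+1}+2$, these $r$ heads and $r$ tails form a stable graph. Thus (21) applies with $q=N^{-m_N-O(1)}$, completing the proof of (B).

### E. Motifs with several leaves

Let $H$ have excess $x_0$ and at least two leaves. Choose two of them, with neighbors $u_1$ and $u_2$, possibly equal. Let $H[d]$ be obtained by replacing each of these two leaves by $d$ twins. Every link of $H[d]$ lies in at least $d$ copies of $H$, so $H[r]$ is stable.

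Take $d=\lceil(\ln N)^{2/3}\rceil$. If $H$ is a tree, let $F=H[d]$. Otherwise let $F=H[d]-f$, where $f$ lies on a cycle. Then $F$ is connected and has $\max(0,x_0)$ independent cycles.

An *attempt* lasts six units of time and uses two disjoint sets $V_1,V_2$ of at least $N/4$ nodes each. It has three steps.

1. Look for $F$ in $Y_0$ on $V_1$. The product in (23) is $N^{-o(1)}$. This step therefore succeeds with probability $1-o(1)$ if $x_0\le0$, and with probability at least $N^{-\kappa-o(1)}$ otherwise.
2. If a link $f$ was deleted and is not in $Y_0$, require it to be $1$-set at level $g_*d^2$. Its field is at least this large while $F$ is present, and $d^2\gg\ln N$. Being $1$-set excludes membership in $Y_0$, so the conditional probability is at least $e^{-4}/2$. Now $H[d]$ is present on $[2,4]$.
3. During $[2,3]$, every pair joining $u_i$ to $V_2$ has field at least $g_*d$. The number of such pairs that are $2$-set at that level is binomial, with mean at least $ce^{g_*d}\gg r$. With high probability, $X_4$ therefore contains $H[r]$.

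The success probability $q$ of an attempt is at least $N^{-\kappa-o(1)}$, and at least a constant if $x_0\le0$.

Repeat the attempts, avoiding the nodes of copies already obtained. Within time $O(r/q)$ we obtain $r+2$ disjoint copies of $H[r]$. The interval $[0,N^{b+2}]$ is regular with high probability, so all of them persist. Call the node $u_1$ of each copy its hub.

Every pair joining a hub to a node outside its own copy has field at least $g_*r$. After a further time $3\ln N$, all pairs have been updated with high probability. The hubs then form a clique, and any two nodes have at least $r$ common neighbors among the hubs. Since $v(H)\ge3$, every pair now has field at least

$$
g_*\binom{r}{v(H)-2}\ge g_*r .
$$

Another interval of length $3\ln N$ completes the graph. Hence $\tau=O(q^{-1}\ln N)$, which finishes the proof of (C).

## IV. DISCUSSION, SUMMARY AND CONCLUSION

### A. Polynomial actions

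Sorting closed walks by the subgraph they cover expresses $\mathrm{Tr}M^n$ as a nonnegative combination of connected subgraph counts. The single-link term multiplies $z$ by a constant, as does any counterterm proportional to $\mathrm{Tr}M^2$. This only changes $\alpha$, and our estimates are locally uniform in $\alpha$.

Let $T$, $T'$ and $P$ count triangles, triangles with one pendant link, and pentagons. Then

$$
\mathrm{Tr}M^3=6T,\qquad \mathrm{Tr}M^5=30T+10T'+10P .
$$

The cubic action falls under (A), with $\rho=3/2$ and $\rho\beta=G/\sqrt2$. Equation (4) gives the first row of the table.

A quintic term puts the model in class (B), with $k=1$. The triangles through a node are independent cycles, since each has its own opposite link. Thus $h(m)=10g_5m$, attained by $m$ triangles sharing one node, and (5) gives the second row. By (18), the number of triangles in the smooth phase is asymptotically Poisson with mean

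$$
\frac{\alpha^3}{6}\exp\big[6g_3+30g_5+3\alpha(e^{10g_5}-1)\big].
$$

A closed walk of any even length $n\ge4$ can cover a path with two links. A closed walk of any odd length $n\ge7$ can cover a triangle with two pendant links. Both graphs have two leaves and nonpositive excess, so (6) gives the third row. An arbitrarily small positive coupling of this kind destroys metastability, and the quadratic counterterms suggested in ref. [2] do not restore it.

### B. Possible generalizations

For leafless motifs that fail the uniqueness condition, such as even cycles, we have found the order of $\ln\tau$ but not its leading constant.

The couplings have been taken positive and independent of $N$. Couplings of mixed sign destroy the monotonicity used in Sect. III. Our upper bounds also rely on the heat-bath rule (2), and we have not treated the dynamics at a fixed number of links simulated in ref. [2].

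All the results are asymptotic. For long tails, the additive terms in (5) will matter at any practical network size.

### C. Summary and conclusion

The smooth phase of a model with positive motif couplings outlives every power of $N$ if and only if no motif has more than one leaf. In that case its free energy is (18), its degrees are Poisson, and its lifetime is given by (3)–(5).

The picture proposed in ref. [2] thus holds for a large and precisely delimited class of interactions. Among the traces of powers $n\ge3$ of the adjacency matrix, however, that class contains only the third and the fifth. A model builder who wants longer loops together with a long-lived sparse phase should reward the cycles themselves rather than closed walks.
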